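\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand\div{\operatorname{div}}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}

\title[Moving-centre monotonicity by rescaling]{Moving-centre monotonicity for minimal submanifolds by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu's moving-centre monotonicity formula compares the areas of a minimal submanifold in a nested family of non-concentric balls. It contains the classical monotonicity formula and implies the sharp area bound of Brendle and Hung. The known proofs apply the divergence theorem to specially chosen vector fields.

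We give a shorter proof, in which no vector field has to be chosen. The monotone quantity is the area of a recentred and rescaled piece of the submanifold. These pieces are minimal, so their area changes only through the boundary, and Zhu's integrand is, up to scaling, the outward speed of that boundary. The same computation shows that each piece embeds into every later one by an area-preserving map.
\end{abstract}

\maketitle

\section{Introduction}

Much of the local theory of minimal submanifolds rests on comparing their areas at different scales (see \cite{CM, simon}). The basic comparison is between concentric balls:

\begin{proposition}
Let $\Sigma^k\subset\mathbb{R}^n$ be minimal. Then $r^{-k}|\Sigma\cap B_r^n|$ is non-decreasing in $r$, as long as $\ol{B^n_r}$ does not meet $\pr\Sigma$.
\end{proposition}

This gives a sharp lower bound for the area of a minimal submanifold through the centre of a ball. The corresponding problem for a point other than the centre goes back to Alexander and Osserman \cite{AO}, who treated simply connected surfaces, and to Alexander, Hoffman and Osserman \cite{AHO}. It was settled by Brendle and Hung, and Berndtsson \cite{berndtsson} later found another proof using supercurrents.

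\begin{theorem}[\cite{BH}]
\label{thm:BH}
Let $\Sigma^k$ be a minimal submanifold in $B^n_R$ with $\pr\Sigma\subset\pr B^n_R$, and let $y\in\Sigma\cap B^n_R$. Then
\begin{equation}
\label{eq:BH}
|\Sigma|\geq |B^k_1|\,(R^2-|y|^2)^{\frac k2}.
\end{equation}
\end{theorem}

Zhu \cite{zhu} discovered that this bound also comes from a monotonicity formula, along a family of balls which grows from the point $y$ to the ball $B_R^n$.

\begin{definition}
Given $y\in B^n_R$ and $s>0$, set
\begin{equation}
E_s=B^n\big((1-s)y,\,r(s)\big),\qquad r(s)^2=s(R^2-|y|^2)+s^2|y|^2,
\end{equation}
and write $d(s)=s|y|$.
\end{definition}

The purpose of this article is to give a simpler proof of his main theorem (see Theorem \ref{thm:main} for the complete statement):

\begin{theorem}[\cite{zhu}]
\label{thm:intro}
Let $\Sigma^k\subset \mathbb{R}^n$ be minimal. As long as $\ol{E_s}$ does not meet $\pr\Sigma$,
\begin{equation}
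\frac{d}{ds}\left(\frac{|\Sigma\cap E_s|}{(r(s)^2-d(s)^2)^{\frac k2}}\right)
=\frac{s^{-\frac{k+2}{2}}}{2(R^2-|y|^2)^{\frac k2}}\int_{\Sigma\cap\pr E_s}\frac{|(x-y)^\perp|^2+s^2|y^T|^2}{|(x-y+sy)^T|}.
\end{equation}
\end{theorem}

Since $r(s)^2-d(s)^2=s(R^2-|y|^2)$, the quantity to be differentiated is a constant multiple of $s^{-k/2}|\Sigma\cap E_s|$.

Two proofs are given in \cite{zhu}. The first realises the $E_s$ as sub-level sets of a function $f$, computes its gradient, and differentiates the area by the coarea formula. It then turns the area itself into a boundary integral, using a vector field $X_s$ chosen so that the two boundary integrals combine into a sum of squares. The second applies the divergence theorem twice to a modification of the Brendle--Hung vector field, which is singular at $y$ and takes a different form when $k=2$. Naff and Zhu \cite{NZ} extended the first method to weighted formulae in space forms, and Pham \cite{pham} adapted both methods to M\"obius images of concentric balls. We know of no other proofs.

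Our proof moves the submanifold instead of the centre. Translate the centre of $E_s$ to the origin and dilate by $s^{-1/2}$. Then $\Sigma\cap E_s$ becomes a minimal submanifold $M_s$ of a centred ball, and $s^{-k/2}|\Sigma\cap E_s|$ is simply its area. By minimality, the derivative of this area is the integral of the outward speed of $\pr M_s$. That speed is found by differentiating the equation of the boundary sphere, and it is non-negative at every point.

Thus the derivative formula follows from one use of the first variation of area. It requires no auxiliary vector field, no level-set function and no coarea formula, and there are no competing integrals to combine. The function $f$ and the coarea formula appear only afterwards, in the routine passage to the integrated formula, whose statement involves $f$. The complete proof is in Section \ref{sec:min}.

\subsection{Related results}

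The same computation gives a pointwise strengthening of the monotonicity: for $s<t$ there is an area-preserving embedding of $M_s$ into $M_t$ (Proposition \ref{prop:embed}). This proves the monotonicity with no integration by parts and no transversality argument. Zhu remarks that his formula holds for stationary varifolds, and we include this case in Section \ref{sec:var}. We do not discuss his companion formulae for harmonic maps and geometric flows.

Passing to a rescaled family is a familiar device, notably in Huisken's work on mean curvature flow \cite{huisken}, and for $y=0$ we regard our arguments as folklore. What appears to be new is that recentring as well as rescaling accounts for the whole moving-centre formula. In hindsight, Zhu's field $X_s=x-y-sy$ is a multiple of the velocity of this rescaling, and the difference of squares in Lemma \ref{lem:key} is the normal counterpart of a tangential one in his first proof.

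\subsection{Notation}

We write $B^n(p,r)$ for an open Euclidean ball, $B^n_r=B^n(0,r)$, and $x$ for the position vector. The tangential and normal parts of a vector $v$ along $\Sigma$ are $v^T$ and $v^\perp$. Translations and dilations do not change tangent planes, so the same symbols serve for the rescaled copies of $\Sigma$. The operators $\nabla$, $\div$ and $\Delta$ are those of the submanifold, and a dot denotes a derivative in the scale parameter.

Submanifolds are smooth and properly embedded. The formulae and their proofs apply equally to proper immersions, with area counted with multiplicity.

\section{Minimal submanifolds}
\label{sec:min}

We recall the first variation of area (see for instance \cite[Chapter 1]{CM}). Let $z(\cdot,s)$ be a smooth family of immersions into $\mathbb{R}^n$, with images $M_s$ and mean curvature vector $\vec H$. The area element satisfies
\begin{equation}
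\label{eq:element}
\pr_s\, d\mu=\big(\div (\dot z^T)-\langle\vec H,\dot z\rangle\big)\,d\mu .
\end{equation}
If the domain is a compact manifold with boundary, and $\nu$ is the outward unit conormal, then
\begin{equation}
\label{eq:first}
\frac{d}{ds}|M_s|=-\int_{M_s}\langle \vec H,\dot z\rangle+\int_{\pr M_s}\langle\dot z,\nu\rangle .
\end{equation}

\begin{definition}
For $s>0$, define the similarity
\begin{equation}
Z_s(x)=s^{-\frac12}\big(x-(1-s)y\big)=s^{\frac12}y+s^{-\frac12}(x-y).
\end{equation}
It maps $E_s$ onto the centred ball of radius $\rho(s)$, where
\begin{equation}
\rho(s)^2=R^2-|y|^2+s|y|^2 .
\end{equation}
For a submanifold $\Sigma^k$ we put
\begin{equation}
M_s=Z_s(\Sigma\cap E_s),\qquad \Theta(s)=|M_s|=s^{-\frac k2}|\Sigma\cap E_s|.
\end{equation}
We call $s$ \emph{regular} if $\Sigma$ is transverse to $\pr E_s$.
\end{definition}

To state the integrated formula, let $\ell(x)=R^2-2\langle x,y\rangle+|y|^2$. Expanding the square gives
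\begin{equation}
\label{eq:ell}
\rho(s)^2-|Z_s(x)|^2=\ell(x)-s^{-1}|x-y|^2 .
\end{equation}
As $\ell(y)>0$, it follows that $y\in E_s$, that $\ell>0$ on $\ol{E_s}$, and that $\ol{E_s}\subset E_t$ for $s<t$. On the half-space $\{\ell>0\}$ we have $E_s=\{f<s\}$, where $f=|x-y|^2/\ell$ is the function used in \cite{BH, zhu}.

\begin{theorem}
\label{thm:main}
Let $\Sigma^k$ be a non-empty minimal submanifold of $E_{\bar s}$, with no boundary in $E_{\bar s}$.
\begin{enumerate}
\item[(i)] At every regular $s\in(0,\bar s)$,
\begin{equation}
\label{eq:diff}
\Theta'(s)=\frac{s^{-\frac{k+2}{2}}}{2}\int_{\Sigma\cap\pr E_s}\frac{|(x-y)^\perp|^2+s^2|y^T|^2}{|(x-y+sy)^T|}.
\end{equation}
\item[(ii)] Almost every $s$ is regular and $\Theta$ is locally absolutely continuous, so \eqref{eq:diff} also holds in the sense of distributions. For $0<s<t<\bar s$,
\begin{equation}
\label{eq:int}
\Theta(t)-\Theta(s)=\int_{\Sigma\cap E_t\setminus E_s}f^{-\frac k2}\,\frac{|(x-y)^\perp|^2+f^2|y^T|^2}{|x-y|^2}.
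\end{equation}
\item[(iii)] $\Theta$ is non-decreasing. It is constant exactly when $\Sigma$ is a flat disk through $y$ and orthogonal to $y$.
\end{enumerate}
\end{theorem}

This contains Theorem \ref{thm:intro}: if $\ol{E_s}$ misses the closed set $\pr\Sigma$, then so does $E_{\bar s}$ for some $\bar s>s$. As in \cite{zhu}, it also yields the area bound.

\begin{corollary}[\cite{BH}]
The bound \eqref{eq:BH} holds, with equality exactly when $\Sigma$ is a flat disk orthogonal to $y$.
\end{corollary}

\begin{proof}
Take $\bar s=1$, so that $E_{\bar s}=B_R^n$ and $\Theta(s)\to|\Sigma|$ as $s\nearrow1$. As $s\searrow0$, the pieces $M_s$ converge to the disk of radius $(R^2-|y|^2)^{1/2}$ in $T_y\Sigma$. Now apply (iii).
\end{proof}

The proof of Theorem \ref{thm:main} rests on the following computation, in which we abbreviate
\[
Q=|(x-y)^\perp|^2+s^2|y^T|^2 .
\]

\begin{lemma}
\label{lem:key}
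Let $x(s)$ be a smooth curve in $\Sigma$, and let $z(s)=Z_s(x(s))$. Then
\begin{equation}
\frac{d}{ds}\big(|z|^2-\rho^2\big)=2\langle z^T,\dot z\rangle-s^{-2}Q .
\end{equation}
\end{lemma}

\begin{proof}
Since $\dot x$ is tangent to $\Sigma$,
\[
z^\perp=s^{\frac12}y^\perp+s^{-\frac12}(x-y)^\perp,\qquad
2s\,\dot z^\perp=s^{\frac12}y^\perp-s^{-\frac12}(x-y)^\perp .
\]
Hence $2\langle z^\perp,\dot z\rangle=|y^\perp|^2-s^{-2}|(x-y)^\perp|^2$. Subtracting $(\rho^2)'=|y|^2$ leaves $-s^{-2}Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Near a regular value, the sets $\Sigma\cap\ol{E_s}$ form a smooth family of compact manifolds with boundary, by the implicit function theorem. Parametrise them by embeddings $x(\cdot,s)$ of one fixed manifold, so that $z=Z_s(x(\cdot,s))$ parametrises $\ol{M_s}$. On the boundary we have $|z|\equiv\rho$ and $\nu=z^T/|z^T|$, so Lemma \ref{lem:key} gives
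\[
\langle\dot z,\nu\rangle=\frac{Q}{2s^2|z^T|}.
\]
As $M_s$ is minimal, \eqref{eq:first} becomes
\[
\Theta'(s)=\int_{\pr M_s}\frac{Q}{2s^2|z^T|}.
\]
This is \eqref{eq:diff}, because $z=s^{-1/2}(x-y+sy)$ and $Z_s$ multiplies $(k-1)$-dimensional measure by $s^{-(k-1)/2}$.

\smallskip
(ii) On $\Sigma$ we have $\Delta\ell=0$ and $\Delta|x-y|^2=2k$. Differentiating $\ell f=|x-y|^2$ therefore gives
\[
\ell\,\nabla f=2(x-y+fy)^T,\qquad \ell\,\Delta f+2\langle\nabla \ell,\nabla f\rangle=2k .
\]
By the first identity and Sard's theorem, almost every $s$ is regular. By the second, $f|_\Sigma$ has non-zero Hessian at its critical points. These thus lie locally in a smooth hypersurface $\{\pr_jf=0\}$ of $\Sigma$, and form a null set. The coarea formula now gives
\[
|\Sigma\cap E_s|=\int_0^s d\tau\int_{\Sigma\cap\pr E_\tau}|\nabla f|^{-1},
\]
so $\Theta$ is locally absolutely continuous. Finally, $2s\,|(x-y+sy)^T|=|x-y|^2|\nabla f|$ on $\Sigma\cap \pr E_s$, so \eqref{eq:diff} integrates to \eqref{eq:int} by the coarea formula.

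\smallskip
(iii) By \eqref{eq:int}, $\Theta$ is non-decreasing, and it is constant if and only if $(x-y)^\perp$ and $y^T$ vanish on $\Sigma$. They do so on the disks in the statement. Conversely, suppose that they vanish. Then $y-x$ is a tangent vector field, and $\Sigma$ is closed in the convex set $E_{\bar s}$, so $\Sigma$ contains the segment from each of its points to $y$. Hence $y\in\Sigma$ and $\Sigma\subset(y+T_y\Sigma)\cap E_{\bar s}$. Being open and closed in this disk, $\Sigma$ is all of it. The disk is orthogonal to $y$ because $y^T=0$.
\end{proof}

\begin{remark}
The proof explains the radius $r(s)=s^{1/2}\rho(s)$. For a general function $\rho$, the numerator $Q$ is replaced by $Q+s^2\big((\rho^2)'-|y|^2\big)$. Since $Q$ vanishes on planes through $y$ orthogonal to $y$, the slowest growth that gives monotonicity (for $k<n$) is $(\rho^2)'=|y|^2$.

If $\Sigma$ is not minimal, the only change in (i) is the first term of \eqref{eq:first}. It adds
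\[
\tfrac12\, s^{-\frac{k+2}{2}}\int_{\Sigma\cap E_s}\langle\vec H,x-y-sy\rangle
\]
to the right side of \eqref{eq:diff}.
\end{remark}

In proving (i) we applied Lemma \ref{lem:key} to points that stay on the boundary. Applying it instead to points that move normally gives an alternative proof of the monotonicity, independent of Theorem \ref{thm:main}.

\begin{proposition}
\label{prop:embed}
Let $\Sigma$ be as in Theorem \ref{thm:main}. For $0<s_1<s_2<\bar s$ there is a smooth area-preserving embedding $M_{s_1}\to M_{s_2}$. In particular $\Theta(s_1)\leq\Theta(s_2)$.
\end{proposition}

\begin{proof}
The condition $\dot z^T=0$ on $z=Z_s(x(s))$ is the differential equation
\begin{equation}
\label{eq:ode}
\dot x=\frac{1}{2s}(x-y-sy)^T
\end{equation}
on $\Sigma$. Along its solutions $|z|^2-\rho^2$ is non-increasing, by Lemma \ref{lem:key}. A solution that starts in $E_{s_1}$ at $s=s_1$ therefore satisfies $x(s)\in E_s$. Since $\Sigma\cap\ol{E_{s_2}}$ is compact, it exists up to $s=s_2$. The flow thus embeds $M_{s_1}$ into $M_{s_2}$, and it preserves the area element by \eqref{eq:element}, as $\dot z^T=0$ and $\vec H=0$.
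\end{proof}

\section{Stationary varifolds}
\label{sec:var}

A stationary $k$-varifold in an open set $U\subset\mathbb{R}^n$ is a Radon measure $V$ on pairs $(x,S)$, with $x\in U$ and $S$ a $k$-plane, such that $\int\div_SX\,dV=0$ for all $X\in C^1_c(U;\mathbb{R}^n)$. We write $\|V\|$ for its projection to $U$, and take tangential and normal parts with respect to $S$. Here the sharp boundary has to be replaced by a cutoff, just as for the classical formula \cite[\S17]{simon}.

\begin{theorem}
Let $V$ be a stationary $k$-varifold in $E_{\bar s}$, and put $\Theta(s)=s^{-k/2}\|V\|(E_s)$. Then \eqref{eq:int} holds, with the integral taken against $V$. In particular $\Theta$ is non-decreasing, and it is constant exactly when $(x-y)^\perp=y^T=0$ for $V$-almost every $(x,S)$.
\end{theorem}

\begin{proof}
Let $g(x,s)=\ell(x)-s^{-1}|x-y|^2$ be the function \eqref{eq:ell}, and let $X=(x-y-sy)/2s$, as in \eqref{eq:ode}. Then $\div_SX=k/2s$. We also have $\pr_sg=s^{-2}|x-y|^2$ and $\nabla g=-2s^{-1}(x-y+sy)^T$, so Lemma \ref{lem:key} takes the form
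\[
\pr_sg+\langle\nabla g,X\rangle=s^{-2}Q .
\]
Let $\eta$ be smooth and non-decreasing, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[\epsilon,\infty)$, where $0<\epsilon<\ell(y)/2$. Stationarity, applied to $\eta(g)X$, gives
\[
\frac{d}{ds}\left(s^{-\frac k2}\int\eta(g)\,dV\right)
=s^{-\frac k2}\int\eta'(g)\,s^{-2}Q\,dV
=\int \frac{s^{-\frac k2}Q}{|x-y|^2}\,\pr_s\big(\eta(g)\big)\,dV .
\]
Integrate over $[s_1,s_2]\subset(0,\bar s)$ and exchange the order of integration. The integrand vanishes outside $\ol{E_{s_2}}$ and on a neighbourhood of $y$ that does not depend on $\epsilon$.

For fixed $x\in \ol{E_{s_2}}\setminus\{y\}$, the function $g(x,\cdot)$ is strictly increasing and vanishes at $s=f(x)$. So $\pr_s(\eta(g))\,ds$ is a non-negative measure on $[s_1,s_2]$ of mass at most $1$. As $\epsilon\to0$, it converges weakly to the unit mass at $f(x)$ if $x\in E_{s_2}\setminus E_{s_1}$, and to zero otherwise. Dominated convergence now gives \eqref{eq:int} with $s=s_1$ and $t=s_2$. The remaining assertions follow because its integrand is a sum of squares.
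\end{proof}

\end{document}
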